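\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\hur}[1][]{\mathrm{Hur}^{c}_{G#1}}
\newcommand{\ohur}[1][]{\mathrm{OHur}^{c}_{G#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of representation stability for ordered Hurwitz spaces}
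\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Himes--Miller--Wilson that the rational homology of non-splitting ordered Hurwitz spaces has uniform multiplicity stability in a linear range. The proof uses only the standard finite free resolution for the braid group and the classical representation theory of general linear groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hurwitz spaces parameterize branched covers of the plane with prescribed local monodromy. Since the work of Ellenberg--Venkatesh--Westerland \cite{EVW} on the Cohen--Lenstra heuristics, stability patterns in their homology have been a basic tool for counting problems over function fields. Numbering the branch points gives the \emph{ordered Hurwitz spaces}, on which the symmetric groups act. Himes--Miller--Wilson \cite{HMW} settled a question of Ellenberg by proving representation stability for these spaces. The purpose of this paper is to give a simpler proof of their theorem.

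Let $c$ be a conjugacy class in a finite group $G$. The standard generator $\sigma_j$ of the braid group $\Br_n$ acts on $c^n$ by changing the entries in positions $j$ and $j+1$ according to the rule
\[ (g,h)\longmapsto (ghg^{-1},g). \]
Write $\PBr_n$ for the pure braid group. Up to homotopy, Hurwitz space and ordered Hurwitz space are the Borel constructions
\[ \hur[,n]=c^n/\!\!/\Br_n \qquad\text{and}\qquad \ohur[,n]=c^n/\!\!/\PBr_n, \]
and $\Sigma_n=\Br_n/\PBr_n$ acts on the latter. The pair $(G,c)$ is \emph{non-splitting} if $c$ generates $G$ and meets each subgroup $H\leq G$ in at most one conjugacy class of $H$. This is the hypothesis under which rational homological stability for $\hur[,n]$ is proved in \cite{EVW}. See \cite{RW,LL1,Ma2} for other proofs, generalizations, and sharper ranges.

For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and $n\geq|\lambda|+\lambda_1$, let $V(\lambda)_n$ be the irreducible $\Q[\Sigma_n]$-module indexed by $(n-|\lambda|,\lambda_1,\dots,\lambda_\ell)$, and let $\mult_i(\lambda,n)$ be its multiplicity in $H_i(\ohur[,n];\Q)$. For smaller $n$, set $\mult_i(\lambda,n)=0$. In the terminology of Church--Farb \cite{CF}, \emph{uniform multiplicity stability with stable range $n_0$} means that, for every $\lambda$, the number $\mult_i(\lambda,n)$ is constant for $n\geq n_0$.

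We prove \cite[Theorem 1.1]{HMW} in the following form.

\begin{theorem}\label{thm:main}
Suppose $(G,c)$ is non-splitting. There is an integer $m$, depending only on $(G,c)$, such that for every $i\geq 0$ the sequence $\{H_i(\ohur[,n];\Q)\}_n$ has uniform multiplicity stability with stable range $(2m+4)i+3m+2$. More precisely:
\begin{enumerate}
\item $\mult_i(\lambda,n)=0$ whenever $|\lambda|>(m+2)i+m$;
\item $\mult_i(\lambda,n)=\mult_i(\lambda,n+1)$ whenever $n-|\lambda|\geq(m+2)(i+1)+m$.
\end{enumerate}
\end{theorem}

The integer $m$ is a stable range for the set of connected components; see Proposition~\ref{prop:components}. Landesman--Levy \cite{LL2} proved a statement of type (2) for spaces of connected covers, without the non-splitting hypothesis. That range depends on $\lambda$, so it does not give uniformity. Related vanishing theorems are due to Ellenberg--Shusterman \cite{ES} and Ma \cite{Ma1}. As in \cite{HMW}, the theorem controls the Betti numbers.

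\begin{corollary}\label{cor:poly}
With $(G,c)$ and $m$ as in Theorem~\ref{thm:main}, the function $n\mapsto\dim_\Q H_i(\ohur[,n];\Q)$ agrees for $n\geq(2m+4)i+3m+2$ with a polynomial of degree at most $(m+2)i+m$.
\end{corollary}

\vspace{.1in}
{\bf\noindent Proof overview.}
As in \cite{HMW}, we compare the chains on Hurwitz space with the ring of components $R$, and measure the difference by a Koszul complex $K$. This strategy is due to Miller--Patzt--Petersen--Randal-Williams \cite{MPPRW}. A related comparison is used by Ellenberg--Tran--Westerland \cite{ETW} to bound Betti numbers. Three changes make the argument short.

The main one is to stabilize by a single branch point. The proof in \cite{HMW} uses a lift of the central element of \cite{EVW}, which adds many points at a time. It therefore needs a double complex and the connectivity of an auxiliary simplicial complex to bound the homology of $K$, and a theorem of Davis--Schlank \cite{DS} to pass from periodicity to stability. But centrality is not needed. If $c=\{g_1,g_2,\dots\}$, then the element
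\[ u=2g_1+4g_2+8g_3+\cdots \]
acts bijectively on $H_0$ for large $n$, because each coefficient exceeds the sum of the earlier ones. With $u$ there is no periodicity to remove, and the bound for $K$ becomes a direct induction.

Second, we work with the cobar complex of \cite{ETW}, also used in \cite{Ma1,Ma2}. In this model the comparison with $R$ is the elementary Lemma~\ref{lem:resolution}. It takes the place of the topological resolutions of \cite[Sections 3--6]{HMW} and of the theory of cellular modules.

Third, we color the branch points instead of ordering them, as Landesman--Levy do in \cite{LL2}, and let a general linear group act on the colors (compare \cite{SS}). All of our bounds are independent of the number of colors. One induction gives the estimates behind both (1) and (2), and multiplicities are read off from highest weight vectors, so no FI-modules are needed.

We assume no results about Hurwitz spaces. The facts we need about their components are proved in Section~\ref{sec:components}.

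\section{Notation and algebraic setup}

In this section, we restate the problem in terms of representations of general linear groups. See \cite[Lectures 6 and 15]{FH} for Schur--Weyl duality, Pieri's rule, and highest weight vectors.

\begin{convention}
We fix a non-splitting pair $(G,c)$ and work over $\Q$. We write $g^h=h^{-1}gh$. The braids $\tau_j=\sigma_j^{-1}$ are also a system of Artin generators of $\Br_n$, and they act by $(g,h)\mapsto(h,g^h)$.
\end{convention}

\begin{notation}
Let $W$ be a vector space with basis $e_1,\dots,e_k$, and let $E=\Q[c]\otimes W$. A \emph{letter} is a basis vector $x=g\otimes e_j$. Its \emph{color} is $j$ and its \emph{monodromy} is $\partial x=g$. For $\gamma\in G$, put $x^\gamma=g^\gamma\otimes e_j$. For a word $w=x_1\cdots x_n$ in the letters, put
\[ |w|=n,\qquad \partial w=\partial x_1\cdots\partial x_n,\qquad x^w=x^{\partial w}. \]
The words of length $n$ form a basis of $E^{\otimes n}=\Q[c^n]\otimes W^{\otimes n}$. The group $\Br_n$ acts diagonally: $\tau_j$ replaces the letters $xy$ in positions $j,j+1$ by $yx^y$. This action preserves $\partial w$ and commutes with $\GL(W)$.
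\end{notation}

We write $S_\nu(W)$ for the Schur functor associated to a partition $\nu$.

\begin{lemma}\label{lem:SW}
If $\nu=(n-|\lambda|,\lambda_1,\dots,\lambda_\ell)$ is a partition and $k\geq\ell+1$, then $\mult_i(\lambda,n)$ is the multiplicity of $S_\nu(W)$ in $H_i(\Br_n;E^{\otimes n})$.
\end{lemma}

\begin{proof}
The normal subgroup $\PBr_n$ has finite index and acts trivially on $W^{\otimes n}$. Hence
\[ H_i(\Br_n;E^{\otimes n})\cong\big(H_i(\PBr_n;\Q[c^n])\otimes W^{\otimes n}\big)_{\Sigma_n}=\big(H_i(\ohur[,n])\otimes W^{\otimes n}\big)_{\Sigma_n}. \]
The claim is now Schur--Weyl duality.
\end{proof}

A \emph{polynomial representation} will mean a direct sum of representations $S_\nu(W)$. The diagonal matrices decompose such a representation as $Y=\bigoplus_{\mu\in\N^k}Y_\mu$. A word lies in the summand for which $\mu_j$ is its number of letters of color $j$.

\begin{definition}
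For a polynomial representation $Y$, and for an $\N^k$-graded vector space $Y$, respectively, let
\[ \dep Y=\sup\{|\nu|-\nu_1 \mid S_\nu(W)\text{ occurs in }Y\},\qquad \deg_1Y=\sup\{\mu_1\mid Y_\mu\neq0\}. \]
Both are $-\infty$ when $Y=0$.
\end{definition}

These will play the roles of the weight and the stability degree of Church--Ellenberg--Farb \cite{CEF}.

\begin{lemma}\label{lem:size}
Let $\|\cdot\|$ be either $\dep$ or $\deg_1$.
\begin{enumerate}
\item[(a)] If $Y'\to Y\to Y''$ is exact, then $\|Y\|\leq\max(\|Y'\|,\|Y''\|)$.
\item[(b)] If $Z$ is a polynomial representation that is homogeneous of degree $j$, then $\|Y\otimes Z\|\leq\|Y\|+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (b) for $\dep$ needs comment. Every constituent of $Z$ occurs in $W^{\otimes j}$, and by Pieri's rule tensoring with $W$ adds one box to a Young diagram.
\end{proof}

\section{A chain model for colored Hurwitz space}

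In this section, we describe a differential graded algebra $A$ that computes the groups $H_i(\Br_n;E^{\otimes n})$, and we resolve $H_0(A)$ as an $A$-module.

For $J\subseteq\{1,\dots,n-1\}$, let $\Sigma_J\leq\Sigma_n$ be generated by the transpositions $(j\ j{+}1)$ with $j\in J$. For $\rho\in\Sigma_n$, let $\widetilde\rho\in\Br_n$ be obtained by substituting $\tau_j$ for $(j\ j{+}1)$ in a reduced expression for $\rho$. We use the following classical result; see also \cite[Theorem 5.15]{Paris}.

\begin{theorem}[De Concini--Salvetti \cite{DCS}, Squier \cite{Squier}]\label{thm:salvetti}
For a left $\Br_n$-module $L$, the groups $H_*(\Br_n;L)$ are, naturally in $L$, the homology of the complex $\bigoplus_J L\,\epsilon_J$, where $\epsilon_J$ has degree $|J|$ and
\[ d(z\,\epsilon_J)=\sum_{j\in J}(-1)^{|\{l\in J\,\mid\, l<j\}|}\sum_\rho\sgn(\rho)\,(\widetilde\rho z)\,\epsilon_{J\setminus j}. \]
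Here $\rho$ runs over the minimal length representatives of the cosets $\Sigma_{J\setminus j}\,\rho$ in $\Sigma_J$.
\end{theorem}

Following \cite{ETW}, we assemble these complexes for $L=E^{\otimes n}$ into a cobar construction.

\begin{definition}
Let $C=\bigoplus_{p\geq0}C_p$, where $C_p=E^{\otimes p}$ has homological degree $p$. For $I\subseteq\{1,\dots,p\}$, let $\rho_I$ be the permutation that moves $I$ to the front and preserves the order on $I$ and on its complement. Define a coproduct on $C$ by
\[ \Delta(w)=\sum_I\sgn(\rho_I)\,\widetilde{\rho_I}\,w, \]
where the term indexed by $I$ is read in $C_{|I|}\otimes C_{p-|I|}$. It is coassociative, because lifts of permutations multiply when their lengths add. We write $\Delta(w)=\sum w'\otimes w''$, with the signs absorbed into the notation.

Let $A$ be the free associative algebra on symbols $[w]$ of homological degree $|w|-1$, one for each nonempty word $w$. Extend $[-]$ linearly, with $[\varnothing]=0$ for the empty word. The differential of $A$ is the graded derivation with
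\[ d[w]=\sum(-1)^{|w'|-1}[w'][w'']. \]
\end{definition}

Send a monomial $[w_1]\cdots[w_t]$ with $n$ letters to $(w_1\cdots w_t)\,\epsilon_J$, where $j\in J$ if the $j$th and $(j+1)$st letters lie in the same bracket. This identifies the $n$-letter part of $A$ with the complex of Theorem~\ref{thm:salvetti}, signs included. Thus there is a $\GL(W)$-equivariant isomorphism
\begin{equation}\label{eq:model}
H_i(A)\cong\bigoplus_{n\geq0}H_i(\Br_n;E^{\otimes n}).
\end{equation}

\begin{notation}
Let $R=H_0(A)$, and let $\pi\colon A\to R$ be the projection. The algebra $R$ is generated by the letters, subject to the relations $xy=yx^y$. Its $n$-letter part $R_n=(E^{\otimes n})_{\Br_n}$ has a basis of \emph{monomials}, namely the braid orbits of words. A monomial $r$ has a well-defined monodromy $\partial r$ and a well-defined number of letters of each color, and $xr=rx^{\partial r}$ for every letter $x$.
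\end{notation}

\begin{definition}
The \emph{Koszul complex} is $K=C\otimes R$, with $d_K(w\otimes r)=\sum(-1)^{|w'|}w'\otimes\pi([w''])r$. Explicitly,
\begin{equation}\label{eq:dK}
d_K(x_1\cdots x_p\otimes r)=\sum_{j=1}^p(-1)^{j-1}\,x_1\cdots\widehat{x_j}\cdots x_p\otimes x_j^{\,x_{j+1}\cdots x_p}\,r.
\end{equation}
It is the direct sum of the subcomplexes $K(j)=\bigoplus_{p+b=j}C_p\otimes R_b$. Let $P$ be the left differential graded $A$-module $A\otimes K$, with
\begin{equation}\label{eq:dP}
d(a\otimes w\otimes r)=da\otimes w\otimes r+(-1)^{\deg a}\Big(a\otimes d_K(w\otimes r)-\sum a[w']\otimes w''\otimes r\Big).
\end{equation}
\end{definition}

These are the usual twisted tensor products \cite[Chapter 2]{LV}. Their differentials square to zero because $\Delta$ is coassociative and $\pi d=0$. For $k=1$, the complex $K$ is the one in \cite[Section 4.1]{EVW}.

\begin{lemma}\label{lem:resolution}
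Define $P\to R$ by sending $a\otimes w\otimes r$ to $\pi(a)r$ if $w=\varnothing$, and to $0$ otherwise. This is a $\GL(W)$-equivariant quasi-isomorphism of left $A$-modules.
\end{lemma}

\begin{proof}
By \eqref{eq:dP} it is a chain map. It has the section $r\mapsto1\otimes\varnothing\otimes r$, so it suffices to show that the cokernel of this section is acyclic. Filter the cokernel by the number of letters in $r$. The filtration is finite when the total number of letters is fixed, and passing to the associated graded removes the term $d_K$ from \eqref{eq:dP}. What remains is the tensor product of $R$ with the complex
\[ (A_+\otimes C_0)\oplus(A\otimes C_+), \]
where $+$ denotes the part with at least one letter. The first summand is a subcomplex. The component of the differential from the second summand to the first is $a\otimes w\mapsto\pm a[w]\otimes\varnothing$, which is bijective because $A$ is free. So this complex is the mapping cone of an isomorphism, and is acyclic.
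\end{proof}

\section{Stability for \texorpdfstring{$\pi_0(\ohur)$}{the components of ordered Hurwitz space}}\label{sec:components}

In this section, we determine $R_n$ for large $n$. This is the only place where the non-splitting hypothesis is used. Let $N$ be the common order of the elements of $c$, and write $g^{(a)}$ for $a$ consecutive entries equal to $g$. Note that braids do not change the subgroup generated by the entries of a tuple.

The next lemma is the argument of Conway--Parker and Fried--V\"olklein (see \cite{FV} and \cite[Proposition 3.4]{EVW}), with attention paid to the underlying permutations.

\begin{lemma}\label{lem:normal}
Suppose that $s\in c^n$ generates $H$, that $g\in c\cap H$, and that the first $a\geq0$ entries of $s$ equal $g$. Then some braid whose permutation fixes $1,\dots,a$ takes $s$ to a tuple all of whose entries equal $g$, except possibly the last $N|c|$.
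\end{lemma}

\begin{proof}
If $n-a\leq N|c|$, there is nothing to prove. Otherwise some $h$ occurs at least $N+1$ times among the last $n-a$ entries. The braid $\tau_j$ moves an entry one step to the left without changing it. So a braid on the last $n-a$ strands takes $s$ to a tuple $(g^{(a)},h^{(N)},h,t)$.

The block $h^{(N)}$ can pass an entry $y$ using either the $\sigma_j$ or the $\tau_j$. Since $h^N=1$, the two results are
\[ (h^{(N)},y)\longmapsto(y,h^{(N)})\qquad\text{and}\qquad(h^{(N)},y)\longmapsto\big(y,(h^y)^{(N)}\big). \]
Given any entry $y$ outside the block, use the first move and its inverse to slide the block to the immediate left of $y$. Pass $y$ by the second move, and slide the block back to its original place. This is a pure braid that conjugates the block by $y$ and changes nothing else.

The entries outside the block include $h$, so they generate the finite group $H$, even as a monoid. By the non-splitting hypothesis, $h$ is conjugate to $g$ in $H$. Hence a pure braid takes our tuple to $(g^{(a+N)},h,t)$. Now repeat with $a+N$ in place of $a$.
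\end{proof}

Enumerate $c=\{g_1,\dots,g_{|c|}\}$ and let $u=\sum_j2^jg_j\in\Q[c]$. Part (a) of the next proposition also follows from a theorem of Shusterman \cite[Theorem 2.4]{Sh}, as explained in \cite{HMW}.

\begin{proposition}\label{prop:components}
There is an integer $m\geq1$, depending only on $(G,c)$, such that for all $n\geq m$:
\begin{enumerate}
\item[(a)] $\Sigma_n$ acts trivially on $c^n/\PBr_n$;
\item[(b)] left and right concatenation with $u$ are both isomorphisms $\Q[c^n/\Br_n]\to\Q[c^{n+1}/\Br_{n+1}]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $n>2N|c|$ and $s\in c^n$. We must show that the image $\Gamma\leq\Sigma_n$ of the stabilizer of $s$ is all of $\Sigma_n$. Given $j$, braid the $j$th strand to the first position and apply Lemma~\ref{lem:normal} with $a=1$. The first $n-N|c|$ entries of the resulting tuple are equal, so every braid on those strands fixes it. Conjugating back, we find that $\Gamma$ contains all permutations of a set $S_j\ni j$ of size $n-N|c|>n/2$. Any two of the sets $S_j$ meet, so $\Gamma$ contains every transposition.

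(b) Let $O_n^H\subseteq c^n/\Br_n$ be the set of orbits of tuples that generate $H$. We need only consider subgroups $H$ that meet $c$. Let $g\in c\cap H$ and $n>N|c|$. By Lemma~\ref{lem:normal}, each orbit in $O_{n+1}^H$ contains a tuple $(g,g,t)$. Moving both copies of $g$ to the right by the $\sigma_j$, we see that it also contains a tuple $(t',g,g)$. Deleting one copy of $g$ does not change the subgroup generated. So left and right concatenation with $g$ are surjections $O_n^H\to O_{n+1}^H$. These sets are finite, so there is an $m>2N|c|$ such that all of these maps, for all $H$ and $g$, are bijections when $n\geq m$.

Let $n\geq m$. Concatenation with an element $g\notin H$ strictly enlarges the subgroup $H$. Hence concatenation with $u$, on either side, is block triangular with respect to the decompositions $\bigoplus_H\Q[O^H_n]$ and $\bigoplus_H\Q[O^H_{n+1}]$. The diagonal block for $H$ is a square matrix $\sum_{g_j\in H}2^jT_j$, where each $T_j$ is a permutation matrix. If $l$ is the largest index in this sum, then for $z\neq0$ the $\ell^1$-norm satisfies
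\[ \Big|\sum_{g_j\in H}2^jT_jz\Big|_1\geq\Big(2^l-\sum_{j<l}2^j\Big)|z|_1>0. \]
So every diagonal block is invertible.
\end{proof}

We fix this $m$ for the rest of the paper. It does not depend on the number of colors $k$. For $k\geq1$, let $v=u\otimes e_1\in E=R_1$.

\begin{corollary}\label{cor:R}
For $n\geq m$ we have $R_n\cong\Q[c^n/\Br_n]\otimes\Sym^nW$. Moreover, left and right multiplication by $v$ each map $R_n$ isomorphically onto the span of those monomials in $R_{n+1}$ that contain a letter of color $1$.
\end{corollary}

\begin{proof}
The natural maps
\[ R_n=\big(\Q[c^n/\PBr_n]\otimes W^{\otimes n}\big)_{\Sigma_n}\longrightarrow\Q[c^n/\Br_n]\otimes\Sym^nW \]
respect products, and they are isomorphisms for $n\geq m$ by Proposition~\ref{prop:components}(a). They identify multiplication by $v$ with the tensor product of concatenation with $u$ and multiplication by $e_1$. Now apply Proposition~\ref{prop:components}(b).
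\end{proof}

\section{Vanishing for the Koszul complex}

In this section, we bound the homology of $K$ independently of the number of colors. Right multiplication by any element of $R$ is a chain map $K\to K$. We begin with the homotopy of \cite[Lemma 4.11]{EVW}.

\begin{lemma}\label{lem:null}
Right multiplication by a letter $y$ is null-homotopic on $K$. Hence so is right multiplication by $v$.
\end{lemma}

\begin{proof}
For a word $w$ and a monomial $r$, put $\theta(w\otimes r)=xw\otimes r$, where $x$ is the letter with $x^{\partial w\,\partial r}=y$. Every term of $d_K(w\otimes r)$ has the same total monodromy $\partial w\,\partial r$, so $\theta$ inserts the same letter $x$ in each of them. By \eqref{eq:dK},
\[ (d_K\theta+\theta d_K)(w\otimes r)=w\otimes x^{w}r=w\otimes rx^{\partial w\,\partial r}=w\otimes ry.\qedhere \]
\end{proof}

The proof of the next proposition is modeled on a standard argument for the complex of injective words; compare Gan \cite{Gan}.

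\begin{proposition}\label{prop:koszul}
If $j\geq1$ and $H_p(K(j))\neq0$, then $p\geq2$ and $j\leq p+m$.
\end{proposition}

\begin{proof}
The space $R_j$ is the quotient of $C_1\otimes R_{j-1}$ by the elements $y\otimes x^yr-x\otimes yr=d_K(xy\otimes r)$. This says that $H_0(K(j))=H_1(K(j))=0$.

It remains to show that $K$ is exact at $C_p\otimes R_b$ whenever $b>m$. We induct on $k$. If $k=0$, then $R_b=0$. Let $k\geq1$, and let $R'$ and $K'$ be the algebra and the Koszul complex built from the colors $2,\dots,k$. Let $Q=C\otimes R'$ be the quotient of $K$ by the subcomplex spanned by those $w\otimes r$ in which $r$ contains a letter of color $1$.

Factor each word as $w=w_1w_2$, where $w_1$ ends at the last letter of color $1$ and is empty if there is no such letter. Filter $Q$ by $|w_1|$. In \eqref{eq:dK}, deleting a letter of color $1$ gives zero in $Q$, and deleting any other letter of $w_1$ lowers the filtration. A letter deleted from $w_2$ is conjugated only by letters of $w_2$. So the associated graded complex is a direct sum of shifted copies of $K'$, one for each $w_1$, and this identification preserves $b$. By induction, $Q$ is exact at $C_p\otimes R'_b$ for $b>m$.

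Now let $z\in C_p\otimes R_b$ be a cycle with $b>m$. After subtracting a boundary, we may assume that $z$ maps to zero in $Q$. Since $b-1\geq m$, Corollary~\ref{cor:R} gives $z=z'v$ for some $z'\in C_p\otimes R_{b-1}$. Then $(d_Kz')v=0$, so $d_Kz'=0$ by the injectivity in Corollary~\ref{cor:R}. By Lemma~\ref{lem:null}, $z=z'v$ is a boundary.
\end{proof}

\section{Uniform multiplicity stability for \texorpdfstring{$H_i(\ohur)$}{the homology of ordered Hurwitz space}}

In this section, we pass from $R$ to $H_i(A)$ and prove Theorem~\ref{thm:main}. Assume $k\geq1$, and regard $v$ as the cycle $[v]\in A$ of homological degree $0$.

\begin{notation}
For a left differential graded $A$-module $M$ with a compatible $\N^k$-grading, let $M/v$ be the mapping cone of the multiplication map $\Q v\otimes M\to M$. It is $\N^k$-graded, with $v$ in grading $(1,0,\dots,0)$. Let
\[ D_i=(m+2)i+m. \]
\end{notation}

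The following induction is a form of the one in \cite[Theorem 2.2]{MPPRW}.

\begin{proposition}\label{prop:bounds}
For all $i\geq0$, we have $\dep H_i(A)\leq D_i$ and $\deg_1H_i(A/v)\leq D_i$.
\end{proposition}

\begin{proof}
We prove the two statements by the same argument. Let $(\overline A,\overline P,\overline R,\|\cdot\|)$ denote either
\[ (A,\,P,\,R,\,\dep)\qquad\text{or}\qquad(A/v,\,P/v,\,R/v,\,\deg_1). \]
In both cases $\|H_*(\overline R)\|\leq m$. Indeed, the part with at most $m$ letters satisfies this bound trivially. By Corollary~\ref{cor:R}, the part with more than $m$ letters is a sum of symmetric powers of $W$ in the first case, and involves no letter of color $1$ in the second. By Lemma~\ref{lem:resolution}, it follows that $\|H_*(\overline P)\|\leq m$.

Filter $P$ by the submodules $A\otimes\big(K(0)\oplus\dots\oplus K(j)\big)$. The last term of \eqref{eq:dP} lowers this filtration. So $\overline P$ has a filtration whose bottom stage is $\overline A$ and whose other graded pieces are the ordinary tensor products of complexes $\overline A\otimes K(j)$, for $j\geq1$. It is finite when the total number of letters is fixed.

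Fix $i\geq0$, and assume that $\|H_q(\overline A)\|\leq D_q$ for $0\leq q<i$. For $j\geq1$, the K\"unneth formula gives
\[ H_{i+1}\big(\overline A\otimes K(j)\big)=\bigoplus_pH_{i+1-p}(\overline A)\otimes H_p(K(j)). \]
By Proposition~\ref{prop:koszul}, a nonzero summand has $p\geq2$ and $j\leq p+m\leq(m+2)(p-1)$. By Lemma~\ref{lem:size}(b) and the inductive hypothesis, the value of $\|\cdot\|$ on this summand is at most
\[ D_{i+1-p}+(m+2)(p-1)=D_i. \]
Applying Lemma~\ref{lem:size}(a) along the filtration, we obtain $\|H_{i+1}(\overline P/\overline A)\|\leq D_i$. The exact sequence
\[ H_{i+1}(\overline P/\overline A)\longrightarrow H_i(\overline A)\longrightarrow H_i(\overline P) \]
now gives $\|H_i(\overline A)\|\leq\max(D_i,m)=D_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $i$ and $\lambda=(\lambda_1,\dots,\lambda_\ell)$. Take $k=\ell+1$ and let $Y=H_i(A)$. Statement (1) follows from Lemma~\ref{lem:SW}, the isomorphism \eqref{eq:model}, and the bound $\dep Y\leq D_i$.

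For $\mu\in\N^k$, write $\mu^+=(\mu_1+1,\mu_2,\dots,\mu_k)$. In the exact sequence
\[ H_{i+1}(A/v)_{\mu^+}\longrightarrow Y_\mu\xrightarrow{\ v\ }Y_{\mu^+}\longrightarrow H_i(A/v)_{\mu^+}, \]
the outer terms vanish when $\mu_1\geq D_{i+1}$, by Proposition~\ref{prop:bounds}. So $v\colon Y_\mu\to Y_{\mu^+}$ is an isomorphism for all such $\mu$.

For $1\leq j<k$, let $X_j\in\mathfrak{gl}(W)$ send $e_{j+1}$ to $e_j$ and the other basis vectors to zero. Let $Y^{\mathrm{hw}}_\mu\subseteq Y_\mu$ be the space of highest weight vectors, that is, the common kernel of the $X_j$. Its dimension is the multiplicity of $S_\mu(W)$ in $Y$ if $\mu$ is weakly decreasing, and is zero otherwise. Hence, for all $n\geq|\lambda|$,
\[ \mult_i(\lambda,n)=\dim Y^{\mathrm{hw}}_{(n-|\lambda|,\lambda_1,\dots,\lambda_\ell)}. \]
The $X_j$ act on $A$ by derivations and annihilate $v$, so $X_j(vy)=vX_j(y)$. They do not decrease the number of letters of color $1$. Thus, if $y\in Y_\mu$ and $\mu_1\geq D_{i+1}$, then $X_j(y)$ lies in a summand on which $v$ is injective, and so $X_j(vy)=0$ if and only if $X_j(y)=0$. Therefore $v$ restricts to an isomorphism $Y^{\mathrm{hw}}_\mu\cong Y^{\mathrm{hw}}_{\mu^+}$. This proves (2).

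Finally, let $n\geq D_i+D_{i+1}=(2m+4)i+3m+2$. If $|\lambda|>D_i$, then (1) applies. Otherwise $n-|\lambda|\geq D_{i+1}$ and (2) applies. In either case $\mult_i(\lambda,n)=\mult_i(\lambda,n+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
In the stable range, $H_i(\ohur[,n])$ is a sum of representations $V(\lambda)_n$ with $|\lambda|\leq D_i$, and the multiplicities do not depend on $n$. They are finite by Theorem~\ref{thm:salvetti}. By the hook length formula, $\dim V(\lambda)_n$ is a polynomial in $n$ of degree $|\lambda|$ for $n\geq|\lambda|+\lambda_1$.
\end{proof}

\end{document}
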